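\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand\bC{\mathbb C}
\newcommand\bP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}
\newtheorem{co}[theorem]{Conventions}
\newenvironment{remark}{\begin{re}\em}{\end{re}}
\newenvironment{conventions}{\begin{co}\em}{\end{co}}
\newenvironment{demo}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\hfill$\square$\par\medskip}

\begin{document}

\title{ORBIFOLD MORDELL OVER FUNCTION FIELDS:\\ ONE SHORT PROOF FOR ALL GENERA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Lang's conjecture over a complex function field predicts that the rational points of a non-isotrivial surface of general type are not Zariski dense. Campana proved this in [C05] for surfaces fibred over a curve whose {\it orbifold base} is of general type, the multiplicity of a fibre being the least multiplicity of its components. The central result of [C05] is an orbifold form of Mordell's conjecture: an orbifold curve of general type over a complex function field has finitely many non-constant rational points ([C05, Th\'eor\`eme 3.8]\footnote{Numbers and comments refer to the 2004 arXiv text of [C05].}, Theorem \ref{main} below).

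The purpose of this text is to prove that theorem by a single short argument, the same for every genus and every choice of multiplicities.

The proof in [C05] quotes the theorem of Manin and Grauert ([M63], [G65]) in genus at least $2$, and reduces the remaining cases to three kinds of orbifolds on $\bP^1$. Each kind has its own height bound, for two of them through an explicit pluridifferential (found by solving linear systems in $44$ and $29$ unknowns), and then its own intersection count for rigidity. A second proof, due to Kebekus, Pereira and Smeets [KPS22], covers orbifolds with non-zero Kodaira--Spencer class, in any characteristic. It constructs foliations on adapted ramified covers, and recovers the height bound from the singularities of the lifted curves. Constant orbifolds are treated again in [BJ24]. The height bound can also be drawn from the much deeper second main theorem of Yamanoi [Y04].

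We keep the usual two steps, height bound and rigidity, and carry them out in three lemmas.

1. Riemann--Roch on the generic fibre gives a first order differential equation satisfied by all orbifold sections of large height (Lemma \ref{aux}).

2. The solutions of such an equation have bounded height, because they have bounded intersection with any fixed one of them (Lemma \ref{ode}).

3. Averaging the tangent vectors of a family of orbifold sections gives a vector field which trivialises the orbifold (Lemma \ref{rigid}).

No list of orbifolds, adapted cover or theorem on foliations is needed, and the isotrivial case is not treated apart. The theorems of Manin--Grauert and of de Franchis are not used: they come out as the case of an empty orbifold divisor.

The ingredients have well-known origins. The count in the first lemma is that of Grauert and Vojta ([G65], [V91]), applied to Campana's orbifold symmetric differentials ([C04], [C11]). The statement of the second lemma is known: see Eremenko [E98] for rational functions, and [FM17]; it also follows from Jouanolou's theorem [J78]. We prove it directly, borrowing from Bogomolov [B77] the reduction to a $1$-form, and from [E98] the use of height comparison on the curve defined by the equation. In the third lemma, the trace is the classical device for descending a splitting of the Kodaira--Spencer sequence along a finite cover, and the degree count is an infinitesimal form of the intersection count of [C05, Lemme 3.15]. What is offered here is the short route through these ideas.

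In \S\ref{surfaces} we deduce the theorem on surfaces ([C05, Th\'eor\`eme 3.20]), without the minimal models of threefolds used in [C05]. The hyperbolic and arithmetic parts of [C05], and its examples, are not revisited.

\tableofcontents

\section{Orbifold curves over a function field}

We fix notation, which is mostly that of [C05].

\subsection{Sections and heights}

Let $B$ be a smooth connected complex projective curve of genus $q$, and $k:=\bC(B)$. A {\it fibration} is a surjective morphism with connected fibres between smooth connected complex projective varieties. If $g:X\to B$ is a fibration, its generic fibre is a $k$-variety $X_B$, whose $k$-points are the sections $s:B\to X$ of $g$. For a divisor $A$ on $X$, the {\it height} of $s$ is $A\cdot s:=\deg s^*\cO(A)$. When $A$ is ample, the sections of height at most a given number are parametrised by a quasi-projective scheme ([Gr61]).

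If $\cE$ is a vector bundle on $X$, a section of $\cE$ over $X_B$ has its poles in finitely many fibres. It is therefore a global section of $\cE(g^*V)$ for some divisor $V$ on $B$. This gives the usual comparison of heights:

\begin{lemma}\label{compare}
Let $A$ and $L$ be divisors on $X$, with $L$ big on $X_B$ (that is, of positive degree, if $X_B$ is a curve). There are integers $n>0$ and $c$ such that $A\cdot s\leq n\,L\cdot s+c$ for every section $s$ not contained in a certain divisor of $X$.
\end{lemma}

\begin{demo}
For some $n>0$, the divisor $nL-A$ has a non-zero section over $X_B$. Hence $nL-A+g^*V$ is linearly equivalent to an effective divisor $Z$, for a suitable $V$. If $s(B)\not\subset Z$, then $Z\cdot s\geq0$.
\end{demo}

\subsection{Rational points of an orbifold curve}

Let now $X$ be a surface, and $\gamma$ the genus of $X_B$. An {\it orbifold curve} $(X_B/\Delta)$ is given by a divisor
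$$\Delta=\sum_{j=1}^N w_j\Delta_j,\qquad w_j=1-1/m_j,$$
where $N\geq0$, the $m_j\geq2$ are integers, and the $\Delta_j$ are the images of distinct sections, as in [C05, \S3.4]. We also regard the $\Delta_j$ as points of $X_B$. The orbifold is {\it of general type} if
$$\delta:=2\gamma-2+\sum_j w_j>0.$$

\begin{definition}
Let $M\subset B$ be finite. A section $s$ is an {\em orbifold section} if, for all $j$ and all $b\notin M$ with $s(b)\in\Delta_j$, the order of contact $\ord_b(s^*\Delta_j)$ is at least $m_j$. The set of these sections is denoted by $(X/\Delta)(k,M)$.
\end{definition}

A {\it trivialisation} of $(X_B/\Delta)$ is a $k$-isomorphism $F_k\cong X_B$, with $F$ a complex curve, under which every $\Delta_j$ belongs to $F(\bC)\subset F(k)$. The sections given by the points of $F(\bC)$ are then called {\it constant}.

The map $g$ is a submersion along the image $\Sigma$ of any section. A local parameter $x$ on $B$ and a local equation $u$ of $\Sigma$ thus form local coordinates on $X$, which we call {\it adapted to} $\Sigma$.

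\section{Orbifold Mordell over a function field}

\subsection{Statement}

\begin{theorem}\label{main}
Let $(X_B/\Delta)$ be an orbifold curve of general type, and $M\subset B$ any finite set.

1. If $(X_B/\Delta)$ has no trivialisation, then $(X/\Delta)(k,M)$ is finite.

2. If a trivialisation is given, then $(X/\Delta)(k,M)$ has only finitely many non-constant elements.
\end{theorem}

\begin{conventions}
We blow up points of $X$ until the $\Delta_j$ are disjoint, and add the images of these points to $M$. This leaves $X_B$ unchanged and loses no orbifold section. We ignore the $N$ sections $\Delta_j$ themselves. More generally, a curve of $X$ contains only finitely many sections, and these may be ignored when bounding heights.
\end{conventions}

\subsection{Bounding the height}

A {\it symmetric differential} is a rational section $\omega$ of $\Sym^n\Omega^1_X$, for some $n\geq1$. A {\it solution} of $\omega$ is a section $s$, not contained in the polar set of $\omega$, such that $s^*\omega=0$.

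\begin{lemma}\label{aux}
Let $A$ be an effective ample divisor on $X$. If $\delta>0$, there are a symmetric differential $\omega\neq0$ and a constant $c$ such that every orbifold section with $A\cdot s>c$ is a solution of $\omega$.
\end{lemma}

\begin{demo}
Let $\cE_n$ be the vector bundle which equals $\Sym^n\Omega^1_X$ away from the $\Delta_j$ and has, in coordinates adapted to $\Delta_j$, the basis
$$e_i=u^{-\lfloor iw_j\rfloor}\,du^i\,dx^{n-i},\qquad 0\leq i\leq n.$$
It is well defined: a change of adapted coordinates multiplies $u$ and $dx$ by units and replaces $du$ by a combination of $du$ and $u\,dx$, and one has $\lfloor iw_j\rfloor-l\leq\lfloor(i-l)w_j\rfloor$ for $0\leq l\leq i$.

Over $X_B$, filter $\cE_n$ by divisibility by the powers of $dx$. The successive quotients are the line bundles $\cO(iK_{X_B}+\sum_j\lfloor iw_j\rfloor\Delta_j)$, for $0\leq i\leq n$, of degree at least $i\delta-N$. If $a$ is the degree of $A$ on $X_B$, Riemann--Roch gives
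$$h^0(X_B,\cE_n(-A))\ \geq\ \chi(X_B,\cE_n(-A))\ \geq\ \sum_{i=0}^n\,(i\delta-N-a+1-\gamma).$$
Fix $n$ so large that this is positive. We obtain a non-zero global section $\omega$ of $\cE_n(-A+g^*V)$, for some divisor $V$ on $B$.

If an orbifold section $s$ meets $\Delta_j$ at $b$ with contact of order $r\geq1$, then
$$\ord_b(s^*e_i)=i(r-1)-r\lfloor iw_j\rfloor\ \geq\ i\,(r/m_j-1).$$
This is at least $0$ if $b\notin M$, and at least $-n$ in any case. So $s^*\omega$ is a holomorphic section of $\cO_B(nK_B+nM+V)\otimes s^*\cO(-A)$. It vanishes as soon as $A\cdot s>n(2q-2+|M|)+\deg V$.
\end{demo}

The next lemma does not involve $\Delta$.\footnote{Some such statement is also needed in the proof of [C05, Lemme 3.11], where the count of the zeros and poles of $s^*(w)$ presupposes that $s^*(w)\neq0$.}

\begin{lemma}\label{ode}
Let $X\to B$ be a fibred surface, $A$ any divisor on $X$, and $\omega\neq0$ a symmetric differential. Then $A\cdot s$ is bounded above on the solutions $s$ of $\omega$.
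\end{lemma}

\begin{demo}
{\it Suppose first that $\omega$ is a $1$-form.} We may assume that there are infinitely many solutions. Fix one whose image $\Sigma$ is not contained in the zero set of $\omega$. By Lemma \ref{compare} with $L=\Sigma$, it suffices to bound $\Sigma\cdot s$ for the other solutions $s$.

Take adapted coordinates $(x,u)$ centred at a point of $\Sigma$. Since $\Sigma$ is a solution, clearing a denominator prime to $u$ puts $\omega$ in the form $\alpha\,du-u\beta\,dx$, with $\alpha,\beta$ holomorphic and
$$\alpha(x,0)=\lambda x^\nu+O(x^{\nu+1}),\qquad\lambda\neq0.$$
At all but finitely many points of $\Sigma$, the form $\omega$ is holomorphic and non-zero, so there is nothing to clear and $\nu=0$.

Another solution through this point is the graph of a function $u(x)$, vanishing to some finite order $r\geq1$, such that
$$\alpha(x,u(x))\,\frac{u'(x)}{u(x)}=\beta(x,u(x)).$$
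If $r>\nu$, the left side is $r\lambda x^{\nu-1}+O(x^\nu)$ and the right side is $\beta(x,0)+O(x^r)$. So $r\lambda$ is the coefficient of $x^{\nu-1}$ in $\beta(x,0)$. This is impossible if $\nu=0$, and determines $r$ if $\nu>0$. The other solutions therefore meet $\Sigma$ only in a fixed finite set, and with bounded multiplicities. Hence $\Sigma\cdot s$ is bounded.

\smallskip
{\it In general,} choose a non-constant $x\in k$, and $y\in\bC(X)$ transcendental over $k$. Write $\omega=R(dy/dx)\,dx^n$, with $0\neq R\in\bC(X)[p]$. Let $U\subset X$ be a dense open set on which $y$ and the coefficients of $R$ are regular, the leading coefficient being invertible. Let $Z\subset X\times\bP^1$ be the closure of the hypersurface $R(p)=0$ of $U\times\bC$. Its finitely many components are surfaces dominating $X$.

A solution $s$ which meets $U$ lifts to the section $(s,\,d(y\circ s)/dx)$ of $Z\to B$. With finitely many exceptions, it lifts further to a fixed desingularisation $Y$ of one of the components of $Z$. There it is a solution of the non-zero $1$-form $dy-p\,dx$. The fibres of $Y\to B$ are connected, since there is a section. We conclude by the first case, applied to each $Y$ and to the pull-back of $A$.
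\end{demo}

\subsection{Rigidity}

\begin{lemma}\label{rigid}
Assume $\delta>0$. Let $(s_t)_{t\in T^*}$ be an algebraic family of pairwise distinct orbifold sections, parametrised by a smooth connected curve $T^*$. Then $(X_B/\Delta)$ has a trivialisation, and the $s_t$ are constant in every trivialisation.
\end{lemma}

\begin{demo}
Let $T$ be the smooth completion of $T^*$. The map $(t,b)\mapsto s_t(b)$ induces a finite morphism $\varphi:T_k\to X_B$, of degree $d$ say, and an inclusion $\bC(X)\subset\bC(T\times B)$. Fix a non-constant $x\in k$, and let $\partial$ be the derivation of $\bC(T\times B)$ which is $d/dx$ on $k$ and zero on $\bC(T)$. It preserves every local ring of $T_k$. Its average
$$v(a):=\frac1d\,\Tr_{\bC(T\times B)/\bC(X)}(\partial a),\qquad a\in\bC(X),$$
is a derivation of $\bC(X)$ extending $d/dx$. The trace of a function which is regular (resp.\ zero) at all points above a closed point $P\in X_B$ is regular (resp.\ zero) at $P$. In particular, $v$ preserves every local ring of $X_B$.

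Let $u$ be a uniformiser of $X_B$ at $\Delta_j$, and let $Q\in T_k$ lie above $\Delta_j$, with ramification index $e$. We claim that
\begin{equation}\label{order}
\ord_Q(\partial u)\geq w_je.
\end{equation}
Write $u=\varepsilon z^e$, with $\varepsilon$ a unit and $z$ a uniformiser at $Q$, and view $Q$ as a curve in $T\times B$ dominating $B$.

(a) If $Q=\{t\}\times B$, we can take $z\in\bC(T)$. Then $\partial z=0$, and $\ord_Q(\partial u)\geq e$.

(b) Otherwise, at a general point $(t,b)$ of $Q$ we have $t\in T^*$ and $b\notin M$, and $Q$ is transverse to $\{t\}\times B$. So $e=\ord_b(s_t^*\Delta_j)\geq m_j$, and $\ord_Q(\partial u)\geq e-1\geq w_je$.

This proves (\ref{order}). In particular $\partial u$ vanishes at all points above $\Delta_j$. Hence $v(u)$ vanishes at $\Delta_j$, and $\ord_Q(v(u))\geq e\geq w_je$ as well.

The difference $\partial-v:\bC(X)\to\bC(T\times B)$ is a $k$-linear derivation, that is, a rational section of $\varphi^*\cO(-K_{X_B})$. We have just seen that it is regular and vanishes at least on the divisor $\varphi^*\Delta$. Since $\deg\varphi^*(-K_{X_B}-\Delta)=-d\delta<0$, it is zero.

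Geometrically, $v$ is a vector field on $X$ lifting $d/dx$, holomorphic outside finitely many fibres, and the equality $\partial=v$ on $\bC(X)$ says that the $s_t$ are integral curves of $v$. By uniqueness of integral curves, the map $t\mapsto s_t(b)$ is injective on $T^*$ for general $b\in B$. So $d=1$. Every index $e$ is then $1$, which excludes case (b). Thus the $\Delta_j$ correspond to points of $T(\bC)$, and $\varphi$ is a trivialisation.

Finally, any trivialisation gives a lift $v'$ of $d/dx$, regular on $X_B$ and tangent to the $\Delta_j$, whose integral curves are its constant sections. Then $v-v'$ is a section of $\cO(-K_{X_B}-\sum_j\Delta_j)$, which has degree at most $-\delta<0$. So $v'=v$, and the $s_t$ are constant in that trivialisation too.
\end{demo}

\begin{demo}[Proof of Theorem \ref{main}]
By Lemmas \ref{aux} and \ref{ode}, the orbifold sections have bounded height with respect to an ample divisor. They are therefore points of a quasi-projective scheme $H$ of sections. For each $j$ and $r$, the condition $\ord_b(s^*\Delta_j)\geq r$ is closed on $H\times B$. By Chevalley's theorem, the orbifold sections thus form a constructible subset of $H$. When a trivialisation is given, so do the non-constant ones, non-constancy being an open condition. An infinite constructible set contains a smooth connected locally closed curve $T^*$. In both cases of the theorem, this would contradict Lemma \ref{rigid}.
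\end{demo}

\begin{remark}
The inequality $r-1\geq w_jr$, which is equivalent to $r\geq m_j$, is the only property of the multiplicities that was used. No explicit bound for the number of sections is obtained. Characteristic zero is essential in Lemmas \ref{ode} and \ref{rigid}; for positive characteristic, see [KPS22].
\end{remark}

\section{Surfaces having a fibration of general type}\label{surfaces}

Let $f:X\to C$ and $h:C\to B$ be fibrations, where now $\dim X=3$ and $\dim C=2$, and put $g=h\circ f$. For an irreducible curve $D\subset C$ dominating $B$, let $m(D)$ be the least multiplicity in $f^*D$ of a component dominating $D$. Put $\Delta(f)=\sum_D(1-1/m(D))D$. For general $b\in B$, the fibration $f_b:X_b\to C_b$ is called {\it of general type} if $(K_C+\Delta(f))\cdot C_b>0$.

\begin{theorem}\label{lang}
Assume that, for general $b,b'\in B$:

1. the surface $X_b$ is of general type;

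2. $X_b$ is not birational to $X_{b'}$;

3. the fibration $f_b$ is of general type.

Then all sections of $g$ lie in a proper closed algebraic subset of $X$.
\end{theorem}

The deduction from Theorem \ref{main} follows the outline of [C05, \S3.6]. It uses two published results. The first takes the place of the Esnault--Viehweg bound and of the threefold minimal models in [C05]; Maehara's work is invoked there as well.

\medskip
{\bf (S)} (Sakai, [S80, Theorem 7.6].) If $S$ is a minimal surface of general type and $\Sigma\subset S$ is a smooth connected curve of genus $q\geq2$, so that $K_S+\Sigma$ is nef and big, then $(K_S+\Sigma)^2\leq3(c_2(S)+2q-2)$. By adjunction, this reads
\begin{equation}\label{sakai}
K_S\cdot\Sigma\leq3c_2(S)-K_S^2+4(q-1).
\end{equation}

{\bf (M)} (Maehara, [Mae83]; see also [HM06, Corollary 1.4].) A fixed complex variety rationally dominates only finitely many birational classes of surfaces of general type.

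\begin{demo}[Proof of Theorem \ref{lang}]
After a finite base change, we may assume that $q\geq2$ and that the components $\Delta_j$ of $\Delta(f)$ are sections of $h$. The components of $f^*\Delta_j$ which do not dominate $\Delta_j$ lie over a finite set $M\subset B$, and the others have multiplicity at least $m(\Delta_j)$. As $X$ is smooth, $f\circ s\in(C/\Delta(f))(k,M)$ for every section $s$ of $g$.

If this set is finite, we are done. Otherwise, by Theorem \ref{main}, there is a trivialisation $T_k\cong C_B$ in which all but finitely many of its elements are constant. After modifying $X$ in finitely many fibres of $g$, we may take $C=T\times B$. Apart from those contained in finitely many surfaces, the sections of $g$ then lie in fibres $X_t$ of $X\to T$. Discarding finitely many $t$, we may assume that $X_t$ is smooth and, by hypothesis 1, that the general fibre of $X_t\to B$ has genus at least $2$. Since $q\geq2$, the surface $X_t$ is of general type ([BPV84, III.18.4]).

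Inequality (\ref{sakai}) holds for any section $\Sigma$ of $S=X_t$, even if $X_t$ is not minimal. Indeed, $(-1)$-curves lie in fibres over $B$. When one is contracted, $\Sigma$ remains a section, hence smooth; the left side of (\ref{sakai}) drops by at most $1$, and the right side by $4$.

The Chern numbers of the smooth $X_t$ do not depend on $t$, and $K_X$ restricts to $K_{X_t}$. So $K_X\cdot s$ is bounded above on the sections considered. By Lemma \ref{compare} with $L=K_X$, those not contained in a certain divisor have bounded height with respect to an ample divisor, and so belong to finitely many irreducible families. If they were Zariski dense, one such family $W$ would give a dominant map $W\times B\to X$ over $B$. Then $W$ would dominate the general $X_b$. By (M), these surfaces would fall into finitely many birational classes, contrary to hypothesis 2.
\end{demo}

\section{Bibliography}

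\begingroup
\small\parindent=0pt\parskip=4pt

[BPV84] W. Barth, C. Peters, A. Van de Ven. Compact Complex Surfaces. Springer (1984).

[BJ24] F. Bartsch, A. Javanpeykar. Kobayashi--Ochiai's finiteness theorem for orbifold pairs of general type. J. Inst. Math. Jussieu (2024). arXiv:2306.09123.

[B77] F. Bogomolov. Families of curves on a surface of general type. Dokl. Akad. Nauk SSSR 236 (1977), 1041--1044.

[C04] F. Campana. Orbifolds, special varieties and classification theory. Ann. Inst. Fourier 54 (2004), 499--630.

[C05] F. Campana. Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques et arithm\'etiques. Manuscripta Math. 117 (2005), 429--461. arXiv:math/0410469.

[C11] F. Campana. Orbifoldes g\'eom\'etriques sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes. J. Inst. Math. Jussieu 10 (2011), 809--934.

[E98] A. Eremenko. Rational solutions of first-order differential equations. Ann. Acad. Sci. Fenn. Math. 23 (1998), 181--190.

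[FM17] J. Freitag, R. Moosa. Finiteness theorems on hypersurfaces in partial differential-algebraic geometry. Adv. Math. 314 (2017), 726--755.

[G65] H. Grauert. Mordells Vermutung \"uber rationale Punkte auf algebraischen Kurven und Funktionenk\"orper. Publ. Math. IH\'ES 25 (1965), 131--149.

[Gr61] A. Grothendieck. Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert. S\'eminaire Bourbaki, expos\'e 221 (1961).

[HM06] C. Hacon, J. McKernan. Boundedness of pluricanonical maps of varieties of general type. Invent. Math. 166 (2006), 1--25.

[J78] J.-P. Jouanolou. Hypersurfaces solutions d'une \'equation de Pfaff analytique. Math. Ann. 232 (1978), 239--245.

[KPS22] S. Kebekus, J. V. Pereira, A. Smeets. Failure of the Brauer--Manin principle for a simply connected fourfold over a global function field, via orbifold Mordell. Duke Math. J. 171 (2022). arXiv:1905.02795.

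[Mae83] K. Maehara. A finiteness property of varieties of general type. Math. Ann. 262 (1983), 101--123.

[M63] Yu. Manin. Rational points of algebraic curves over function fields. Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963), 1395--1440.

[S80] F. Sakai. Semi-stable curves on algebraic surfaces and logarithmic pluricanonical maps. Math. Ann. 254 (1980), 89--120.

[V91] P. Vojta. On algebraic points on curves. Compositio Math. 78 (1991), 29--36.

[Y04] K. Yamanoi. The second main theorem for small functions and related problems. Acta Math. 192 (2004), 225--294.

\endgroup

\end{document}
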